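# Number, rigidity, and lifetime of twisted states in the Kuramoto model on Cayley and random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study twisted states of identical, repulsively coupled Kuramoto oscillators on quasirandom graphs. Medvedev and Tang showed that all nontrivial twisted states are stable on the complete graph, that half of them are stable on the Paley graph, and that on large Erdős–Rényi (ER) graphs they survive for any fixed time. We prove three further results. First, almost every circulant graph of odd order $n$ has $(1+o(1))(\pi n^2/(4\log n))^{1/4}$ stable twisted states. Second, on every connected noncomplete circulant graph of prime order, the twisted states of least energy are asymptotically stable up to rotation. This includes Paley graphs, where the linearization has about $n/4$ zero eigenvalues and the attraction is algebraic with exponent $O(1/\log n)$. Third, for spread initial data the solutions on $G(n,p)$ and on the complete graph stay close exactly for times $o(\sqrt{np/(1-p)})$, provided $np(1-p)\to\infty$. We compute the speed at which they separate and show that twisted states are permanently destroyed on this time scale.

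## 1. Introduction

Large networks of oscillators are often analyzed by replacing the actual connections with averaged ones. The averaged model can be trusted only if it has the same stable patterns as the network, or at least follows the network for as long as one wishes to observe it. The Kuramoto model is simple enough for both requirements to be tested precisely.

Let $\Gamma$ be a simple graph on $\mathbb Z_n$ with adjacency matrix $A=(a_{jk})$. The model with identical frequencies and repulsive coupling is
$$\dot\theta_j=-\frac1d\sum_{k\in\mathbb Z_n}a_{jk}\sin(\theta_k-\theta_j),\qquad j\in\mathbb Z_n. \tag{1.1}$$
Phases are measured in radians, and $d>0$ is a normalization of the order of the degree. Reversing the sign gives attractive coupling.

**Definition 1.1.** For $q\in\mathbb Z_n$, the configurations $\theta^{(q)}_j=2\pi qj/n+c$, $c\in\mathbb R$, are the *$q$-twisted states*. They form a circle $\mathcal O_q$ in the torus of phases.

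Wiley, Strogatz, and Girvan [22] studied these states on rings, and the repulsive case was treated in [8]. Medvedev and Tang [14] compared them on three quasirandom families: complete graphs $K_n$ with $n$ odd, Paley graphs $P_n$, and ER graphs $G(n,p)$. For (1.1) they proved that every $q\ne0$ is Lyapunov stable on $K_n$, while on $P_n$ only the quadratic nonresidues are [14, Table 2]. For fixed $p$ and $T$, they also showed that solutions on $G(n,p)$ and $K_n$ stay $O(n^{-1/2})$ apart on $[0,T]$, so twisted states are metastable on $G(n,p)$.

Much of the later work concerns attractive coupling. Good expanders synchronize globally [1], while some dense circulant graphs retain stable twisted states [19, 23]. Weighted circulant networks with prescribed stable twisted states are designed in [10]. On random graphs, the finite-time approximation has been strengthened to the sup norm [15], but Gronwall estimates of this kind stop at logarithmic times (see [6]). Longer times are reached in [4] for the model with noise. Nondegenerate steady states of graphon equations persist on large random graphs [2]. That theorem does not apply to twisted states on $G(n,p)$, which are highly degenerate in the averaged model. Differences between incoherent patterns on dense random graphs and on $K_n$ are reported in the physics literature [20].

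This leaves three questions. How many twisted states are stable on a typical Cayley graph? Do the degenerate stable states on $P_n$ attract their neighbors? How long do twisted states live on $G(n,p)$? To our knowledge, none of them has been answered.

We show that a dense random circulant graph of odd order has
$$(1+o(1))\Big(\frac{\pi n^2}{4\log n}\Big)^{1/4}$$
stable twisted states, whatever its edge density (Theorem 6.1). Thus the averaged model predicts the wrong stability for almost every twisted state on almost every such graph. The stable twisted states on $P_n$ do attract, unlike those on $K_n$, but at a very slow algebraic rate (Theorems 3.2 and 5.1). On $G(n,p)$, a solution starting at a twisted state with $2q\neq0$ reaches a small distance $\varepsilon$ from it at time
$$\big(\sqrt2\,\varepsilon+O(\varepsilon^{3/2})\big)\sqrt{np/(1-p)},$$
and from time $\sqrt{np/(1-p)}$ on it stays away from all twisted states (Theorem 7.1 and Corollary 7.3). The mean degree may diverge arbitrarily slowly.

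Section 2 introduces the graphs and their spectra. Section 3 recalls the linear stability criterion and proves asymptotic stability for prime order. Section 4 gives an estimate on $K_n$ that is uniform in $n$. Sections 5, 6, and 7 treat Paley, random Cayley, and ER graphs. Section 8 compares the four families.

## 2. The graphs

### 2.1. Preliminaries

For $f,g\in\mathbb C^n$ write
$$\langle f\rangle=\frac1n\sum_jf_j,\qquad (f,g)=\langle\bar fg\rangle,\qquad \|f\|_r=\langle|f|^r\rangle^{1/r},\qquad\|f\|=\|f\|_2 .$$
Products and functions of vectors are taken coordinatewise. The distance between configurations is
$$\rho(\theta,\varphi)=\|e^{i\theta}-e^{i\varphi}\|\le\|\theta-\varphi\|.$$
With respect to $(\cdot,\cdot)$, equation (1.1) is the gradient flow of the energy
$$H(\theta)=\frac1{2d}(z,Az),\quad z=e^{i\theta},\qquad\text{so that}\qquad \dot H=-\|\dot\theta\|^2. \tag{2.1}$$
Global minimizers of $H$ are called *ground states*. The letters $c,C$ denote positive constants that may change from line to line. "With high probability" (whp) means with probability tending to $1$.

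**Definition 2.1.** For $S=-S\subset\mathbb Z_n\setminus\{0\}$, the Cayley (circulant) graph $\operatorname{Cay}(\mathbb Z_n,S)$ joins $j$ and $k$ when $k-j\in S$. On it we take $d=|S|$.

- For a prime $n\equiv1\pmod 4$, taking $S$ to be the set of nonzero squares gives the Paley graph $P_n$.
- For odd $n$, including each pair $\{s,-s\}$ in $S$ independently with probability $p$ gives the random Cayley graph $\mathcal C(n,p)$. For $p=1/2$ this is the uniform distribution on circulant graphs on $\mathbb Z_n$.

### 2.2. The graph eigenvalues

The characters $\mathbf e_k(j)=e^{2\pi ikj/n}$ are an orthonormal eigenbasis for the adjacency matrix of $\operatorname{Cay}(\mathbb Z_n,S)$. The eigenvalues are
$$\mu(k)=\mu(-k)=\sum_{s\in S}e^{2\pi iks/n}.$$

**Fact 1.** *On $P_n$, $\mu(k)=(\chi(k)\sqrt n-1)/2$ for $k\neq0$, where $\chi$ is the Legendre symbol.*

This is the evaluation of the quadratic Gauss sum.

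**Fact 2.** *If $n$ is prime and $\emptyset\ne S\ne\mathbb Z_n\setminus\{0\}$, the least eigenvalue has multiplicity at most $(n-1)/2$.*

Indeed, the minimum is not attained at $k=0$, since $A$ has trace zero. The nontrivial $n$th roots of unity are linearly independent over $\mathbb Q$, so for $k,l\ne0$ the equality $\mu(k)=\mu(l)$ means $kS=lS$. The minimizers therefore form a coset of the stabilizer of $S$, which is a proper subgroup of $\mathbb Z_n^\times$.

**Fact 3.** *On $\mathcal C(n,p)$ with fixed $p\in(0,1)$, whp $\mu(0)=(1+o(1))np$ and $\max_{k\ne0}|\mu(k)|\le C\sqrt{n\log n}$.*

This follows from Hoeffding's inequality. In particular, $\mathcal C(n,p)$ is quasirandom.

## 3. Twisted states on Cayley graphs

### 3.1. Linearization

Twisted states are equilibria on every circulant graph. The linearization of (1.1) at $\theta^{(q)}$ has eigenvalue $-D_q(x)/(2d)$ on $\mathbf e_x$, where
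$$D_q(x)=\mu(q+x)+\mu(q-x)-2\mu(q) \tag{3.1}$$
(cf. [14, §3.1]). If $D_q(x)>0$ for all $x\neq0$, the $q$-twisted states are stable and $\mathcal O_q$ attracts exponentially. If $D_q(x)<0$ for some $x$, they are unstable.

### 3.2. Ground states for prime order

Let $\mathcal V$ be the eigenspace of the least eigenvalue of $A$. It contains a character, so the ground states are exactly the $\theta$ with $e^{i\theta}\in\mathcal V$. This gives Lyapunov stability [14, §3.2]. Attraction requires in addition that ground states be isolated up to rotation. We prove this by adapting Haagerup's argument for the finiteness of cyclic roots [9, §3].

**Lemma 3.1.** *Under the assumptions of Fact 2, only finitely many $z\in\mathcal V$ satisfy $z_0=1$ and $|z_j|=1$ for all $j$.*

*Proof.* The space $\mathcal V$ is closed under conjugation. For every such $z$, the pair $(z,\bar z)$ therefore lies in the complex affine variety
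$$\mathcal X=\{(z,w)\in\mathcal V^2:\ z_0=1,\ z_jw_j=1\text{ for all }j\}.$$
A compact complex affine variety is finite [16, Theorem 14.3.1], so it suffices to show that $\mathcal X$ is bounded.

Suppose it is not. Since $z_0=w_0=1$, some sequence in $\mathcal X$ has $\|z\|\|w\|\to\infty$. A subsequential limit of $(z/\|z\|,w/\|w\|)$ is a pair of nonzero vectors in $\mathcal V$ with disjoint supports.

For prime $n$, every nonzero $f$ satisfies $|\operatorname{supp}f|+|\operatorname{supp}\hat f|\ge n+1$. This uncertainty principle is a consequence of Chebotarev's theorem [18, Theorem 1.1]. By Fact 2, both supports have more than $n/2$ elements, a contradiction. $\square$

**Theorem 3.2.** *Let $n$ be prime and $\emptyset\ne S\ne\mathbb Z_n\setminus\{0\}$. The ground states on $\operatorname{Cay}(\mathbb Z_n,S)$ form finitely many circles of rotations, and each such circle $\mathcal O$ is asymptotically stable. There are $C,\beta>0$, depending on the graph, such that all solutions starting in some neighborhood of $\mathcal O$ satisfy*
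$$\rho(\theta(t),\mathcal O)\le Ct^{-\beta},\qquad t>0. \tag{3.2}$$
*In particular, this holds for $\mathcal O_q$ whenever $q$ minimizes $\mu$.*

*Proof.* Finiteness is Lemma 3.1. Hence, in a neighborhood of $\mathcal O$, the analytic function $E=H-\min H$ vanishes only on $\mathcal O$. By (2.1), its small sublevel sets there form a basis of forward invariant neighborhoods of $\mathcal O$.

The two Łojasiewicz inequalities [13] give $a\in(0,1/2)$ and $b>0$ such that, near $\mathcal O$,
$$E^{1-a}\le C\|\nabla E\|,\qquad \rho(\cdot,\mathcal O)^b\le CE.$$
The first yields $\dot E\le-cE^{2-2a}$, so $E\le Ct^{-1/(1-2a)}$. The second then gives (3.2). $\square$

**Remark 3.3.** The complete graph must be excluded, because its ground states form a manifold of dimension $n-2$ near each nontrivial twisted state [14, §5]. Primality cannot be dropped either. The complete five-partite graph with equal parts is circulant and inherits the ground states of $K_5$.

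## 4. The Kuramoto model on $K_n$

On $K_n$ we take $d=n$, so that
$$\dot\varphi=-\operatorname{Im}(m\bar w),\qquad w=e^{i\varphi},\quad m=\langle w\rangle. \tag{4.1}$$

**Definition 4.1.** A configuration is *$\delta$-spread* if every arc of length $\delta$ contains at most $(1/2-\delta)n$ of its phases.

A twisted state with $2q\ne0$ in $\mathbb Z_n$ is equidistributed on at least three equally spaced points, so it is $1/8$-spread.

Section 7 requires a convergence rate for (4.1) that does not depend on $n$. The proof uses the Möbius structure of the flow, which goes back to Watanabe and Strogatz [21], and the potential of the conformal barycenter [3, 7].

**Lemma 4.2.** *If $\varphi(0)$ is $\delta$-spread, then $\varphi(t)$ has a limit $\varphi_*$. Moreover, there is $\gamma=\gamma(\delta)\in(0,1/2)$ such that for all $t\ge0$,*
$$|\langle w^2\rangle|\le1-2\gamma,\qquad |m|\le e^{-\gamma t},\qquad\|\varphi(t)-\varphi_*\|_\infty\le\gamma^{-1}e^{-\gamma t}.$$

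*Proof.* All $w_j$ solve the Riccati equation $\dot\zeta=-(m-\bar m\zeta^2)/2$. Its flow $g_t$ consists of Möbius automorphisms of the disc. Thus, for some $a=a(t)$ with $|a|<1$,
$$|g_t'(\zeta)|=\frac{1-|a|^2}{|\zeta-a|^2},\qquad|\zeta|=1.$$
The variational equation gives $\frac{d}{dt}\log|g_t'(w_j(0))|=\operatorname{Re}(m\bar w_j)$. The average of the right side is $|m|^2$, so $\langle\log|g_t'(w(0))|\rangle\ge0$.

Put $h=1-|a|$ and suppose $h\le1/2$. On the whole circle $|g_t'|\le2/h$. Outside the arc of length $\delta$ centered at $a/|a|$, we have $|g_t'|\le C(\delta)h$. Since $\varphi(0)$ is $\delta$-spread, averaging gives $0\le C(\delta)+2\delta\log h$. Hence $h\ge c(\delta)$, and the maps $g_t$ are uniformly bi-Lipschitz on the circle.

It follows that, for some $\delta'=\delta'(\delta)\in(0,1)$, each arc of length $\delta'$ contains at most $(1/2-\delta)n$ of the phases $\varphi_j(t)$. For any $\alpha$, at least $2\delta n$ phases lie outside the two such arcs centered at $\alpha$ and $\alpha+\pi$. Therefore
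$$\langle\cos2(\varphi-\alpha)\rangle\le1-2\delta(1-\cos\delta')=:1-2\gamma,$$
which is the first bound. The second follows from $\dot m=-(m-\bar m\langle w^2\rangle)/2$, and the third from $|\dot\varphi_j|\le|m|$. $\square$

## 5. The Kuramoto model on $P_n$

Let $q$ be a nonresidue. By Fact 1, $D_q(x)=0$ whenever $q+x$ and $q-x$ are both nonresidues, which happens for $n/4+O(1)$ values of $x$. The next theorem shows that the degeneracy persists to order $\log n$, although the state attracts.

**Theorem 5.1.** *On $P_n$, the circle $\mathcal O_q$ is asymptotically stable for every nonresidue $q$. Let $n$ be large and $L=\lfloor\frac15\log_2n\rfloor$. For each $a\in(0,1]$ there is a solution with $\rho(\theta(0),\mathcal O_q)\le a$ and*
$$\rho(\theta(t),\mathcal O_q)\ge\frac a4\qquad\text{for}\quad0\le t\le\frac{((L+1)!)^2}{16\,a^{2L}}. \tag{5.1}$$
*Consequently, (3.2) holds for some $\beta>0$ but for no $\beta>1/(2L)$.*

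*Proof.* The nonresidues minimize $\mu$, so Theorem 3.2 gives asymptotic stability and some $\beta>0$.

Weil's bound [12, Theorem 5.41] states that $|\sum_x\chi(f(x))|\le(\deg f-1)\sqrt n$ for a nonconstant squarefree polynomial $f$. Apply it to the expansion of
$$4^{-L}\sum_x\prod_{0<|k|\le L}\big(1-\chi(q+kx)\big).$$
This shows that the numbers $q+kx$, $|k|\le L$, are all nonresidues for $4^{-L}n+O(L\sqrt n)$ values of $x$. Since $4^{-L}n\ge n^{3/5}$, we can fix such an $x\neq0$.

Let $y_j=\sin(2\pi xj/n)$ and $\theta_j(0)=2\pi qj/n+ay_j$. By the choice of $x$, we have $\mathbf e_qy^k\in\mathcal V$ for $0\le k\le L$. Taylor's formula shows that $\mathbf e_qe^{iay}$ is within $R=a^{L+1}/(L+1)!$ of $\mathcal V$. The spectrum of $A$ lies in $[-d,d]$, so $H(\theta(0))-\min H\le R^2$. By (2.1) and the Cauchy–Schwarz inequality,
$$\|\theta(t)-\theta(0)\|\le R\sqrt t .$$

The vector $\sin(ay)$ is odd in $j$ and so has mean zero. Hence
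$$\rho(\theta(0),\mathcal O_q)\ge\|\sin(ay)\|\ge\frac{a\sin1}{\sqrt2}>\frac a2,$$
and (5.1) follows. Comparing (5.1) with (3.2) as $a\to0$ gives $2L\beta\le1$. $\square$

Already for $a=1$, the time in (5.1) exceeds $n^{c\log\log n}$.

**Remark 5.2.** Residues with attractive coupling are left undecided in [14, Table 2]. For $n\ge13$ they are unstable, because $D_q(q)\ge(n-3\sqrt n)/2>0$. For large $n$ this also follows from [1]. The graph $P_5$ is a cycle, on which $q=\pm1$ is stable under attractive coupling.

## 6. The Kuramoto model on $\mathcal C(n,p)$

Throughout this section $p\in(0,1)$ is fixed, constants may depend on $p$, and $n\to\infty$ through odd integers.

**Theorem 6.1.** *Let $N_n$ be the number of $q\in\mathbb Z_n$ whose twisted states are stable for (1.1) on $\mathcal C(n,p)$. Then*
$$\Big(\frac{4\log n}{\pi n^2}\Big)^{1/4}N_n\longrightarrow1\quad\text{in probability.}$$
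*The same holds for the number of $q$ for which $\mathcal O_q$ attracts exponentially.*

### 6.1. Reduction to extreme values

Let $Q=(\mathbb Z_n\setminus\{0\})/\{\pm1\}$. For $k,l\in Q$, orthogonality of characters gives
$$\mathbb E\mu(k)=-p,\qquad\operatorname{Cov}(\mu(k),\mu(l))=p(1-p)(n\mathbf 1_{k=l}-2).$$
Take a uniform random sign $\omega$, independent of the graph, and set
$$X_k=-\frac{\mu(k)+p}{\sqrt{np(1-p)}}+\omega\sqrt{2/n},\qquad k\in Q .$$
The vector $(X_k)$ has identity covariance. It is a sum of independent centered vectors whose coordinates are $O(n^{-1/2})$.

For $q\in Q$, let $\mathcal G_q$ be the graph on $Q$ with edges $\{q+x,q-x\}$, $x\in Q\setminus\{q\}$. It has no loops, because $n$ is odd. The neighbors of $k$ are among $2q\pm k$, so all degrees are at most $2$. An edge $\{k,l\}$ determines the pair $\{q,x\}=\{(k+l)/2,(k-l)/2\}$. Hence $\mathcal G_q$ has $(n-3)/2$ edges, and two of these graphs share exactly one edge.

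For an edge $f=\{k,l\}$ put $Y_f=(X_k+X_l)/\sqrt2$. Define the event
$$\mathcal S_q=\{Y_f\le\sqrt2X_q\text{ for all edges }f\text{ of }\mathcal G_q\},$$
and let $\mathcal S_q^\circ$ be the same event with strict inequalities. By Fact 3, whp the state $q=0$ is unstable and $D_q(\pm q)>0$ for every $q\ne0$. On this event, (3.1) shows that stability implies $\mathcal S_q$, and that $\mathcal S_q^\circ$ implies exponential attraction.

We compare the $X_k$ with independent Gaussians, as Davis and Mikosch [5] did for periodogram maxima. The tool is Zaitsev's inequality [24, Theorem 1.1]. Let $Z$ be a sum of independent centered vectors in $\mathbb R^k$, each of Euclidean norm at most $\tau$, and let $G$ be centered Gaussian with the same covariance. Then for every Borel set $B$, with $\epsilon$-neighborhood $B^\epsilon$,
$$\mathbb P(Z\in B)\le\mathbb P(G\in B^\epsilon)+Ck^{5/2}\exp\Big(-\frac{\epsilon}{Ck^{5/2}\tau}\Big), \tag{6.1}$$
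where $C$ is absolute. The same holds with $Z$ and $G$ interchanged.

Let $\Psi$ be the standard Gaussian upper tail and let $\eta_n=n^{-1/2}\log^3n$.

**Lemma 6.2.** *Fix $k$ and $K>1$. Let $\ell_1,\dots,\ell_k$ be linear combinations of unit variance, each involving at most three of the $X_l$, with disjoint sets of indices. Let $I_i$ be intervals with endpoints $a_i<b_i\le\infty$, where $0\le a_i\le K\sqrt{\log n}$ and $\Psi(b_i)\le(1-1/K)\Psi(a_i)$. Then, uniformly,*
$$\mathbb P(\ell_i\in I_i\text{ for all }i)=(1+O(\eta_n))\prod_i\big(\Psi(a_i)-\Psi(b_i)\big).$$

*Proof.* The vector $(\ell_i)$ has identity covariance. Apply (6.1) in both directions with $\tau=O(n^{-1/2})$ and $\epsilon=n^{-1/2}\log^2n$. The additive error is $O(e^{-c\log^2n})$, while the product is at least $n^{-C}$. Moving the endpoints of $I_i$ by $\epsilon$ changes its Gaussian measure by $O(\epsilon(1+a_i)\Psi(a_i))$, which is a relative change of $O(\eta_n)$. $\square$

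Define
$$r=(2/n)^{1/2}(\pi\log n)^{-1/4},\qquad t(u)=\Psi^{-1}(ur),\qquad U_q=\Psi(X_q)/r,$$
so that $X_q=t(U_q)$ and $t$ is decreasing. Since $\Psi(\sqrt2\,t)\sim\sqrt\pi\,t\,\Psi(t)^2$ as $t\to\infty$,
$$\frac n2\Psi(\sqrt2\,t(u))\sim u^2\frac{t(u)}{\sqrt{\log n}}\qquad\text{when }ur\to0. \tag{6.2}$$
For fixed $u$ this tends to $u^2$. For $1\le u\le u_*:=n^{-1/100}/r$ it is at least $cu^2$.

### 6.2. Counting the stable states

Let $R\subset Q$ have one or two elements. For $q\in R$, let $E_q$ be the set of edges of $\mathcal G_q$ that do not meet $R$. If $|R|=2$, remove also the common edge of the two graphs. Thus $|E_q|=n/2+O(1)$. Put
$$V_q(u)=\#\{f\in E_q:\ Y_f>\sqrt2\,t(u)\}.$$

**Lemma 6.3.** *For fixed $0<a_q<b_q$ and $u_q>0$, uniformly in the choice of $R$,*
$$\mathbb P\big(a_q\le U_q<b_q\text{ and }V_q(u_q)=0\text{ for all }q\in R\big)\sim\prod_{q\in R}r(b_q-a_q)e^{-u_q^2}.$$

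*Proof.* By Lemma 6.2, the event $B=\{a_q\le U_q<b_q,\ q\in R\}$ has probability asymptotic to $\prod r(b_q-a_q)$. Conditionally on $B$, consider a joint factorial moment of the $V_q(u_q)$, of orders $j_q$. It is a sum over tuples of distinct edges in a graph of maximum degree at most $4$.

By Lemma 6.2 and (6.2), the tuples of pairwise disjoint edges contribute $\prod u_q^{2j_q}+o(1)$.

Any other tuple has $k_1$ isolated edges and $k_2\ge1$ larger connected components. There are $O(n^{k_1+k_2})$ such tuples. In each larger component choose two adjacent edges $f,f'$. If both exceed their thresholds, then the unit-variance combination $(Y_f+Y_{f'})/\sqrt3$ exceeds $(1+o(1))\sqrt{(8/3)\log n}$. By Lemma 6.2, the conditional probability for the tuple is at most $n^{-k_1-4k_2/3+o(1)}$. These tuples therefore contribute $o(1)$.

By the method of factorial moments, the $V_q(u_q)$ converge conditionally to independent Poisson variables with means $u_q^2$. $\square$

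Most $q$ have $U_q$ of order $1/r$, so a separate estimate is needed to show that large values contribute little.

**Lemma 6.4.** *For fixed $M\ge1$, uniformly in $q$,*
$$\mathbb P(\mathcal S_q,\ U_q\ge M)\le Cr/M+o(r),$$
*where $C$ does not depend on $M$.*

*Proof.* Take $R=\{q\}$. For $1\le u\le u_*$ let
$$B=\{u\le U_q<2u\},\qquad V=V_q(u),\qquad\lambda=|E_q|\Psi(\sqrt2\,t(u))\ge cu^2.$$
On $B\cap\mathcal S_q$ we have $V=0$. Each edge of $\mathcal G_q$ meets at most three edges, itself included. Lemma 6.2 therefore gives
$$\mathbb E[V\mid B]=\lambda(1+O(\eta_n)),\qquad\mathbb E[V^2\mid B]\le(\lambda^2+3\lambda)(1+O(\eta_n)).$$
Hence
$$\mathbb P(B\cap\mathcal S_q)\le\mathbb P(B)\,\lambda^{-2}\,\mathbb E[(V-\lambda)^2\mid B]\le Cur(u^{-2}+\eta_n).$$
The sum over $u=2^jM\le u_*$ is at most $Cr/M+C\eta_nn^{-1/100}$, and the last term is $o(r)$.

It remains to treat $U_q\ge u_*$. Choose $k=\lfloor n^{1/10}\rfloor$ disjoint edges of $\mathcal G_q$. On $\mathcal S_q\cap\{U_q\ge u_*\}$, all of them satisfy $Y_f\le\sqrt2\,t(u_*)$. Also $\Psi(\sqrt2\,t(u_*)+1)=n^{-1/50+o(1)}$. By (6.1) with $\epsilon=1$ and $\tau=O(\sqrt{k/n})$, this event has probability at most
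$$\big(1-n^{-1/50+o(1)}\big)^k+Ck^{5/2}e^{-c\sqrt n/k^3}=o(r).\qquad\square$$

*Proof of Theorem 6.1.* Fix $M>1$ and partition $[1/M,M)$ into short intervals $[a,b)$. Suppose $U_q\in[a,b)$. Then $\mathcal S_q$ implies $V_q(a)=0$. Conversely, for $R=\{q\}$, the equality $V_q(b)=0$ implies $\mathcal S_q^\circ$ unless some neighbor $k$ of $q$ in $\mathcal G_q$ has $X_k\ge X_q>t(M)$. This exception has probability $O(r^2)$ by Lemma 6.2.

Apply Lemma 6.3 and then refine the partition. With $J_M=\int_{1/M}^Me^{-u^2}du$, we obtain
$$\mathbb P\big(\mathcal S_q,\ U_q\in[1/M,M)\big)=(1+o(1))\,rJ_M .$$
For $q\ne q'$, the two events occur together with probability at most $(1+o(1))r^2J_M^2$. Both statements also hold for $\mathcal S_q^\circ$. Since $nr\to\infty$, Chebyshev's inequality shows that in either case the number of such $q\in Q$, divided by $nr/2$, tends to $J_M$ in probability.

By Lemmas 6.2 and 6.4, the expected number of $q\in Q$ satisfying $\mathcal S_q$ with $U_q\notin[1/M,M)$ is at most $(C/M+o(1))nr$. Apply Markov's inequality and let $M\to\infty$. Each element of $Q$ represents two values of $q\in\mathbb Z_n$, so
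$$\frac{N_n}{nr}\longrightarrow\int_0^\infty e^{-u^2}du=\frac{\sqrt\pi}2$$
in probability. Finally, $nr\sqrt\pi/2=(\pi n^2/(4\log n))^{1/4}$. $\square$

## 7. The Kuramoto model on $G(n,p)$

In $G(n,p)$ all edges are present independently with probability $p$. We allow $p=p_n$, assume $np(1-p)\to\infty$, and set
$$d=np,\qquad\sigma=\sqrt{\frac{1-p}{np}}\to0 .$$

### 7.1. The time horizon of homogenization

For each $n$, let $\varphi$ solve (4.1) with deterministic $\delta$-spread initial data, where $\delta$ is fixed. In the notation of Lemma 4.2, put
$$w_*=e^{i\varphi_*},\qquad\kappa=\Big(\frac{1-|\langle w_*^2\rangle|^2}2\Big)^{1/2}\ge\sqrt\gamma .$$

**Theorem 7.1.** *There are $c,C>0$, depending only on $\delta$, and a sequence $\epsilon_n\to0$ such that whp the following holds for every solution $\theta$ of (1.1) on $G(n,p)$. Write $\rho_t=\rho(\theta(t),\varphi(t))$. Then for all $t\ge0$,*
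$$\rho_t\le C(\rho_0+\sigma t), \tag{7.1}$$
$$|\rho_t-\kappa\sigma t|\le C\big(\rho_0+\sigma+\epsilon_n\sigma t+(\sigma t)^{3/2}\big). \tag{7.2}$$
*Moreover, if $\rho_0\le c$, then for all $t\ge1/\sigma$ the configuration $\theta(t)$ is at distance at least $c$ from $\varphi(t)$ and from every twisted state.*

For equal initial data it follows that $\rho_{t_n}\to0$ in probability if and only if $\sigma t_n\to0$. In the range $1\ll t_n\ll1/\sigma$ we have $\rho_{t_n}\sim\kappa\sigma t_n$.

To prepare the proof, let $z=e^{i\theta}$ and
$$W=\frac{A-\mathbb EA}{\sqrt{np(1-p)}},\qquad\Phi(\theta)=\tfrac12(z,Wz),\qquad F(\theta)=-\nabla\Phi(\theta)=-\operatorname{Im}(\bar z\,Wz).$$
Then (1.1) and its energy take the form
$$\dot\theta=-\operatorname{Im}(\langle z\rangle\bar z)+\sigma F(\theta),\qquad H=\tfrac12|\langle z\rangle|^2+\sigma\Phi-\tfrac1{2n}. \tag{7.3}$$
Put $F_*=F(\varphi_*)$. Randomness enters only through the next lemma.

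**Lemma 7.2.** *There are an absolute constant $C$ and a sequence $\epsilon_n\to0$ such that whp:*

1. *$\|Wf\|\le C\|f\|+\epsilon_n\|f\|_\infty$ for all $f\in\mathbb C^n$;*
2. *$\|Ww_*\|_4\le C$, $\ \big|\|F_*\|-\kappa\big|\le\epsilon_n$, and $|\langle w_*F_*\rangle|\le\epsilon_n$;*
3. *$|\Phi|\le\epsilon_n$ at $\varphi_*$ and at all twisted states.*

*Proof.* (1) Passing to the complementary graph replaces $W$ by $-W$, so we may assume $p\le1/2$. Let $A'$ be obtained by deleting all edges incident to vertices of degree greater than $2d$. By [11, Theorem 1.1], which extends a result of Feige and Ofek, whp the operator norm of $A'-\mathbb EA$ is at most $C\sqrt d$.

Let $h_j$ be the number of deleted edges at $j$. It vanishes unless $j$ or one of its neighbors has degree greater than $2d$. By Chernoff's bound, this has probability at most $(1+d)e^{-cd}$. The fourth moment of a degree is $O(d^4)$, so the Cauchy–Schwarz inequality gives $\mathbb Eh_j^2\le Cd^{5/2}e^{-cd/2}\to0$. Since $\|(A-A')f\|\le\|h\|\,\|f\|_\infty$, Markov's inequality proves (1).

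(2) The entries $W_{jk}$, $j<k$, are independent and centered, have variance $1/n$, and are bounded by $1$ for large $n$. By Rosenthal's inequality, $\mathbb E|(Ww_*)_j|^8\le C$.

Suppose $g_j$ is a real function of the $j$th row of $W$. Two rows share only one entry, so for $j\ne k$,
$$\operatorname{Cov}(g_j,g_k)=\operatorname{Cov}\big(\mathbb E[g_j|W_{jk}],\mathbb E[g_k|W_{jk}]\big).$$
By orthogonality, $\sum_k\operatorname{Var}\mathbb E[g_j|W_{jk}]\le\operatorname{Var}g_j$. Together these give
$$\operatorname{Var}\langle g\rangle\le\frac2n\max_j\operatorname{Var}g_j.$$
Apply this to $|Ww_*|^4$, to $F_*^2$, and to the real and imaginary parts of $w_*F_*$. Claim (2) follows, because $\mathbb EF_*=0$ and
$$\mathbb E\|F_*\|^2=\frac1{n^2}\sum_{j,k}\sin^2(\varphi_{*k}-\varphi_{*j})=\kappa^2 .$$

(3) For fixed $\psi$, the sum $\Phi(\psi)=n^{-1}\sum_{j<k}W_{jk}\cos(\psi_j-\psi_k)$ has fourth moment $O(n^{-2})$. As $\Phi$ is invariant under rotations, there are only $n+1$ configurations to check. A union bound suffices when $\epsilon_n\ge n^{-1/5}$. $\square$

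*Proof of Theorem 7.1.* We work on the event of Lemma 7.2. For all $\theta$ and $\psi$,
$$\|F(\theta)\|\le C,\qquad|\Phi(\theta)-\Phi(\psi)|\le C\rho(\theta,\psi). \tag{7.4}$$
Using $\|z-w_*\|_4^2\le2\|z-w_*\|$, we also have
$$\|F(\theta)-F_*\|\le\|W(z-w_*)\|+\|z-w_*\|_4\|Ww_*\|_4\le C\big(\rho(\theta,\varphi_*)^{1/2}+\epsilon_n\big). \tag{7.5}$$

*Step 1: the error grows at most linearly.* Lift the phases to $\mathbb R^n$ so that $\xi=\theta-\varphi$ satisfies $\|\xi(0)\|\le\frac\pi2\rho_0$. Let $\Delta=\langle z\rangle-m$. From (4.1) and (7.3),
$$\dot\xi=-\operatorname{Im}(\Delta\bar z)-\operatorname{Im}\big(m(\bar z-\bar w)\big)+\sigma F(\theta), \tag{7.6}$$
$$\dot\Delta=-\tfrac12\big(\Delta-\bar\Delta\langle z^2\rangle\big)+\tfrac12\bar m\langle z^2-w^2\rangle+i\sigma\langle zF(\theta)\rangle .$$
While $\|\xi\|\le\gamma/2$, Lemma 4.2 gives $|\langle z^2\rangle|\le1-\gamma$. In the sense of upper right derivatives,
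$$\frac{d\|\xi\|}{dt}\le|\Delta|+e^{-\gamma t}\|\xi\|+C\sigma,\qquad\frac{d|\Delta|}{dt}\le-\frac\gamma2|\Delta|+e^{-\gamma t}\|\xi\|+\sigma|\langle zF(\theta)\rangle|. \tag{7.7}$$
Hence $y=\|\xi\|+2|\Delta|/\gamma$ satisfies $\dot y\le Ce^{-\gamma t}y+C\sigma$. The coefficient of $y$ is integrable on $[0,\infty)$, so Gronwall's inequality gives
$$\|\xi(t)\|\le C(\rho_0+\sigma t). \tag{7.8}$$

Choose $s_0=s_0(\delta)\le1$ so that the right side is below $\gamma/2$ when $\rho_0\le s_0$ and $\sigma t\le s_0$. By continuity, (7.8) holds throughout this range, which proves (7.1) there. Outside this range, (7.1) and (7.2) follow from $\rho_t\le2$ by enlarging $C$.

*Step 2: the velocity is nearly constant.* Stay in the same range and put $b(t)=(\rho_0+\sigma t)^{1/2}+\epsilon_n$. By (7.8) and Lemma 4.2,
$$\rho(\theta(t),\varphi_*)\le C(\rho_0+\sigma t+e^{-\gamma t}).$$
Then (7.5) and Lemma 7.2(2) give
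$$\|F(\theta)-F_*\|+|\langle zF(\theta)\rangle|\le C\big(b(t)+e^{-\gamma t/2}\big).$$
Insert this and (7.8) into the second inequality of (7.7). Since $b$ is increasing,
$$|\Delta(t)|\le C(\rho_0+\sigma)e^{-\gamma t/4}+C\sigma b(t). \tag{7.9}$$
By (7.6), the same bound holds for $\|\dot\xi-\sigma F_*\|$. Integrating, and using $\sigma t\sqrt{\rho_0}\le\rho_0+(\sigma t)^2$, we obtain
$$\|\xi(t)-\sigma tF_*\|\le C\big(\rho_0+\sigma+\epsilon_n\sigma t+(\sigma t)^{3/2}\big). \tag{7.10}$$
Now $\rho_t=\|e^{i\xi}-1\|$ and
$$\|e^{i\xi}-1-i\sigma tF_*\|\le\|\xi-\sigma tF_*\|+\tfrac12(\sigma t)^2\|F_*\|_4^2 .$$
Together with Lemma 7.2(2), this proves (7.2).

*Step 3: the solution does not return.* Fix a small $s\in(0,s_0]$, assume $\rho_0\le s^2$, and let $t_1=s/\sigma$. By (7.10) and Lemma 4.2, the vector $v=\theta(t_1)-\varphi_*$ satisfies $\|v-sF_*\|\le Cs^{3/2}+o(1)$. By (7.5) and Lemma 7.2,
$$\Phi(\theta(t_1))=\Phi(\varphi_*)-\int_0^1\big(F(\varphi_*+\tau v),v\big)\,d\tau\le-\kappa^2s+Cs^{3/2}+o(1).$$
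By (7.9) and Lemma 4.2, $|\langle z(t_1)\rangle|=O(\sigma)$. The energy in (7.3) is nonincreasing, so for every $t\ge t_1$,
$$\Phi(\theta(t))\le\Phi(\theta(t_1))+\frac{|\langle z(t_1)\rangle|^2}{2\sigma}\le-\frac{\gamma s}2,$$
provided $s=s(\delta)$ is small enough and $n$ is large.

On the other hand, $\Phi=o(1)$ uniformly at all twisted states, and also at $\varphi(t)$ for $t\ge t_1$. The Lipschitz bound (7.4) gives the last assertion of the theorem. $\square$

### 7.2. The lifetime of twisted states

**Corollary 7.3.** *Let $q=q_n$ satisfy $2q\ne0$ in $\mathbb Z_n$. There are absolute constants $c,C>0$ such that, for each fixed $\varepsilon\in(0,c)$, whp the following hold on $G(n,p)$.*

1. *The solution starting at $\theta^{(q)}$ first reaches distance $\varepsilon$ from it at a time $\tau_\varepsilon$ with*
$$\Big|\tau_\varepsilon\sqrt{\frac{1-p}{np}}-\sqrt2\,\varepsilon\Big|\le C\varepsilon^{3/2}.$$
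2. *Every solution starting within distance $c$ of $\mathcal O_q$ is at distance at least $c$ from all twisted states for all $t\ge\sqrt{np/(1-p)}$.*
3. *No equilibrium lies at distance less than $c$ from $\mathcal O_q$.*

*Proof.* Apply Theorem 7.1 to the constant solution $\varphi\equiv\theta^{(q)}$, with $\delta=1/8$ and $\kappa=1/\sqrt2$. Claim (1) follows from (7.2). Claim (2) follows from the last assertion of the theorem and rotation invariance. Claim (3) is claim (2) for a constant solution. $\square$

**Remark 7.4.** For $q=n/2$ the phases form two equal antipodal clusters, which is an equilibrium on every graph. So the condition on $q$ is necessary, and the fraction $1/2$ in Definition 4.1 cannot be increased.

## 8. Discussion

For fixed $p$ all four families are quasirandom, and after normalization by the degree they have the same averaged model. Under repulsive coupling their twisted states behave in four different ways.

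| Graph | Stable twisted states | Nearby dynamics |
|---|---|---|
| $K_n$, $n$ odd | $n-1$ [14] | a manifold of equilibria [14] |
| $P_n$ | $(n-1)/2$ [14] | algebraic attraction, exponent $O(1/\log n)$ |
| $\mathcal C(n,p)$ | $\sim(\pi n^2/(4\log n))^{1/4}$ | exponential attraction for almost all of them |
| $G(n,p)$ | no equilibrium near a given state with $2q\neq0$ | drift at speed $\sim\sqrt{(1-p)/(2np)}$ |

The differences have a common source. The averaged model has a large manifold of equilibria, so motion along that manifold is decided by the small part of the adjacency matrix that averaging discards.

Several questions remain. We have not determined the best exponent in (3.2) for Paley graphs, nor whether these graphs have ground states other than twisted states. On $G(n,p)$, Theorem 7.1 determines the distance between the solutions only up to constant factors once $\sigma t$ is of order one. It does not decide whether the correlation with the initial pattern eventually vanishes.

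## References

1. P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz, A. Townsend, *Expander graphs are globally synchronizing*, arXiv:2210.12788.
2. J. J. Bramburger, M. Holzer, J. Williams, *Persistence of steady-states for dynamical systems on large networks*, arXiv:2402.09276.
3. B. Chen, J. R. Engelbrecht, R. Mirollo, *Hyperbolic geometry of Kuramoto oscillator networks*, J. Phys. A 50 (2017).
4. F. Coppini, *Long time dynamics for interacting oscillators on graphs*, arXiv:1908.01520.
5. R. A. Davis, T. Mikosch, *The maximum of the periodogram of a non-Gaussian sequence*, Ann. Probab. 27 (1999).
6. S. Delattre, G. Giacomin, E. Luçon, *A note on dynamical models on random graphs and Fokker–Planck equations*, arXiv:1607.05224.
7. A. Douady, C. J. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986).
8. T. Girnyk, M. Hasler, Y. Maistrenko, *Multistability of twisted states in non-locally coupled Kuramoto-type models*, Chaos 22 (2012).
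9. U. Haagerup, *Cyclic p-roots of prime length p and related complex Hadamard matrices*, arXiv:0803.2629.
10. M. Khosravi Farsani, *Selective synthesis of twisted states in circulant oscillator networks*, arXiv:2612.20323.
11. C. M. Le, E. Levina, R. Vershynin, *Concentration and regularization of random graphs*, Random Structures Algorithms 51 (2017); arXiv:1506.00669.
12. R. Lidl, H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
13. S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS, 1965.
14. G. S. Medvedev, X. Tang, *Stability of twisted states in the Kuramoto model on Cayley and random graphs*, J. Nonlinear Sci. 25 (2015); arXiv:1407.3990.
15. S. V. Nagpal, G. G. Nair, S. H. Strogatz, F. Parise, *Synchronization in random networks of identical phase oscillators: a graphon approach*, arXiv:2403.13998.
16. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
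17. P. Stevenhagen, H. W. Lenstra, *Chebotarëv and his density theorem*, Math. Intelligencer 18 (1996).
18. T. Tao, *An uncertainty principle for cyclic groups of prime order*, Math. Res. Lett. 12 (2005). For the history of Chebotarev's theorem, see [17].
19. A. Townsend, M. Stillman, S. H. Strogatz, *Dense networks that do not synchronize and sparse ones that do*, Chaos 30 (2020).
20. J. Um, H. Hong, H. Park, *Validity of annealed approximation in a high-dimensional system*, arXiv:2403.14984.
21. S. Watanabe, S. H. Strogatz, *Constants of motion for superconducting Josephson arrays*, Physica D 74 (1994).
22. D. A. Wiley, S. H. Strogatz, M. Girvan, *The size of the sync basin*, Chaos 16 (2006).
23. R. Yoneda, T. Tatsukawa, J. Teramae, *The lower bound of the network connectivity guaranteeing in-phase synchronization*, arXiv:2104.05954.
24. A. Yu. Zaitsev, *On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions*, Probab. Theory Related Fields 74 (1987).
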